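# The projection property for affine Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the connected Coxeter graphs of finite or affine type for which the Kazhdan–Lusztig basis projects onto the canonical basis of the generalized Temperley–Lieb algebra. The only exceptions are the graphs of type $\widetilde D_n$, which disprove the conjecture that this always happens.

## Introduction

The Hecke algebra of any Coxeter system has a generalized Temperley–Lieb quotient [6], and Green and Losonczy [9] constructed a canonical basis for it, indexed by the fully commutative elements. A Coxeter graph has the *projection property* if this basis is the image of the corresponding Kazhdan–Lusztig basis elements.

The property was proved in type $A$ by Fan and Green [4], in types $A$ and $B$ by Green and Losonczy [10, Theorem 2.2.1], and in type $D$ by Losonczy [14]. Green [7, 8] extended it to the star reducible groups, which include all finite types and $\widetilde E_6,\widetilde E_8,\widetilde F_4$. A result of Shi [17] covers $\widetilde A_n,\widetilde C_n,\widetilde G_2$. The property has been conjectured in general (see [7] and [8, §2]). To our knowledge no counterexample has appeared, and types $\widetilde B_n,\widetilde D_n,\widetilde E_7$ have remained open.

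Here we prove that a connected graph of finite or affine type has the projection property if and only if it is not of type $\widetilde D_n$ (Theorem 3.2.2). The general conjecture is therefore false. So is the positivity conjecture [10, Conjecture 1.2.4], which fails in type $\widetilde D_4$ (Proposition 2.3.5). Outside the finite and affine types we obtain a sufficient condition and an infinite family of obstructions, but not a classification. Our use of star operations follows Green [7, 8], and the reduction to parabolic subgroups adapts an idea from [11, §3.3]. In type $\widetilde B$ we also need the Kazhdan–Lusztig classification of tempered modules.

## 1. Preliminaries

### 1.1 Generalized Temperley–Lieb algebras and IC bases

Let $(W,S)$ be the Coxeter system of a graph $X$, with length function $\ell$, Bruhat order $\le$, and descent sets $L(w)$, $R(w)$. If $s,s'$ are adjacent and generate a finite group, $w_{ss'}$ denotes its longest element. If $K\subseteq S$ consists of commuting generators, $w_K$ denotes their product.

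Put $u=v^{-1}$, $\delta=v+u$, $\xi=v-u$, $\mathcal A=\mathbb Z[v,u]$ and $\mathcal A^-=\mathbb Z[u]$. Degrees are taken in $v$. We normalize the standard basis of the Hecke algebra $\mathcal H$ by $T_s^2=\xi T_s+1$, so our $T_w$ is $v^{-\ell(w)}T_w$ in [10]. The Kazhdan–Lusztig basis [12] consists of the bar-invariant elements $C'_w=\sum_{z\le w}p_{z,w}T_z$ with $p_{w,w}=1$ and $p_{z,w}\in u\mathcal A^-$ for $z<w$. The coefficient of $u$ in $p_{z,w}$ is $\mu(z,w)$. Every statement has a mirror image, obtained from the anti-involution $*:T_w\mapsto T_{w^{-1}}$.

Let $J$ be the ideal generated by the $C'_{w_{ss'}}$, and let $\theta:\mathcal H\to TL=\mathcal H/J$ be the quotient map. Set
$$t_w=\theta(T_w),\qquad d_w=\theta(C'_w),\qquad b_s=t_s+u .$$
An element is *complex* if it is a reduced product $x_1w_{ss'}x_2$. The other elements are *fully commutative* and form the set $W_c$. For $x\in W_c$, let $b_x$ be the product of the $b_s$ along a reduced expression for $x$.

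**Theorem 1.1.1** ([6], [9]). *The $t_x$ with $x\in W_c$ form a basis of $TL$, and each $t_y$ is a combination of those with $x\le y$. Let $\mathcal L$ be their $\mathcal A^-$-span. For each $x\in W_c$ there is a unique bar-invariant element $c_x\in t_x+u\mathcal L$.*

**Definition 1.1.2.** The graph $X$ has the *projection property* if $d_x=c_x$ for all $x\in W_c$.

**Definition 1.1.3.** If $y=x_1x_2x_3$ is a reduced product, we call $x_1$ a *prefix*, $x_2$ a *factor* and $x_3$ a *suffix* of $y$. For $I\subseteq S$, let $y_I$ be the longest prefix of $y$ in the parabolic subgroup $W_I$.

An element is *left* (*right*) *reducible* if it has a prefix (suffix) $ss'$ with $s,s'$ adjacent, and *irreducible* if it is neither. The graph $X$ is *star reducible* if each irreducible element of $W_c$ is a product of commuting generators.

In a reduced expression, one letter lies *below* another if it stays to the left of it under all commutation moves. An *$s$-gap* is the part of the expression between consecutive occurrences of $s$. For an element of $W_c$, each $s$-gap contains a neighbour of $s$. If it contains only one, say $s'$, then $ss'$ has order greater than 3.

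We also use the following fact [18, Proposition 2.3], [8, Lemma 4.5].

**(F)** If $x\in W_c$ and $sx\notin W_c$, then $x$ is a reduced product $x_1x_2x_3$, where $s$ commutes with every letter of $x_1$ and $sx_2=w_{ss'}$ for some $s'$ adjacent to $s$.

### 1.2 Sufficient conditions

By Theorem 1.1.1, the $d_x$ with $x\in W_c$ form a basis of $TL$. Write
$$d_y=\sum_{x\in W_c,\ x\le y}n_{x,y}\,d_x .$$
The coefficients $n_{x,y}$ are bar-invariant, so they are integers as soon as they lie in $\mathcal A^-$.

**Definition 1.2.1.** An element $y\in W$ is *tame* if $n_{x,y}\in\mathbb Z$ for all $x\in W_c$.

**Lemma 1.2.2.** *Let $s,s'$ be adjacent.*

(i) *If $s,s'\in L(y)$, then $d_y=0$.*

(ii) *Suppose $s'\in L(y)$ and $s\notin L(y)$. Then $b_sd_y=d_{sy}+\varepsilon d_{s'y}$, where $\varepsilon=1$ if $s\in L(s'y)$ and $\varepsilon=0$ otherwise. If $y\in W_c$, then either $sy\in W_c$ or $d_{sy}=0$.*

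(iii) *For any generator $s$, the $d_x$ with $x\in W_c$ and $s\in L(x)$ form a basis of $b_sTL$.*

*Proof.* Part (i) holds because $C'_y\in C'_{w_{ss'}}\mathcal H$.

Every term $C'_z$ of $C'_sC'_y$ other than $C'_{sy}$ has $s\in L(z)$, and has either $s'\in L(z)$ or $z=s'y$ [12, §2.3]. This gives the formula in (ii). If $y\in W_c$ and $sy\notin W_c$, then in (F) the descent $s'$ must be the first letter of $x_2$. Hence $s,s'\in L(sy)$.

For (iii), let $V_k$ be the span of the $b_st_x$ with $x\in W$ and $\ell(x)<k$. If $sx>x$, then $d_{sx}\equiv b_st_x$ modulo $V_{\ell(x)}$. So it suffices to show that $b_st_x\in V_{\ell(x)}$ unless $x<sx\in W_c$. This is clear if $sx<x$ or $x\notin W_c$. Otherwise (F) gives $b_st_x=t_{x_1}b_st_{x_2}t_{x_3}$, and the relation $d_{w_{ss'}}=0$ expresses $b_st_{x_2}$ through elements $b_st_z$ with $z$ shorter than $x_2$. ∎

**Lemma 1.2.3.** *Let $y\in W$.*

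(i) *Suppose $y=ss'y'$ is reduced, with $s,s'$ adjacent. If $s'y'$ and $y'$ are tame, then so is $y$. If $ss'$ has order 3, then $d_y=0$ or $d_y=b_sd_{s'y'}$; in this case it is enough that $s'y'$ be tame.*

(ii) *Suppose every element of $W_I$ is tame and $y_I$ is complex. Then $d_y$ is an $\mathcal A^-$-combination of elements $d_z$ with $z<y$ and $L(z)\supseteq L(y)\cap I$.*

*Proof.* By Lemma 1.2.2, $d_y=b_sd_{s'y'}-\varepsilon d_{y'}$. The same lemma shows that $d_{s'y'}$ involves only $d_x$ with $s'\in L(x)$, and that $b_sd_x$ has integer coefficients for such $x$. If $ss'$ has order 3 and $\varepsilon=1$, then $y$ has the prefix $w_{ss'}$, so $d_y=0$. This proves (i).

For (ii), write $y=y_Iy'$. For every $x\in W_I$ the product $xy'$ is reduced. Hence $C'_xT_{y'}$ equals $C'_{xy'}$ plus an $\mathcal A^-$-combination of elements $C'_z$ with $z<xy'$ and $L(z)\supseteq L(x)$. Apply this to both sides of
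$$d_{y_I}t_{y'}=\sum_x n_{x,y_I}\,d_xt_{y'} .$$
Here the coefficients are integers, $x<y_I$, and $L(x)\supseteq L(y_I)=L(y)\cap I$. ∎

**Lemma 1.2.4.** *If every component of $X$ is of type $A$, $B$ or $D$, then every element of $W$ is tame.*

*Proof.* We may assume $X$ is connected. In types $A$ and $B$ we have $d_y=0$ for all complex $y$ [11, Theorem 3.1.1, Corollary 3.1.2].

In type $D$, let $X$ be a path $s_1,\dots,s_r$ with two further nodes $\alpha,\beta$ joined to $s_1$. We use induction on $r$, and put $I=S\setminus\{s_r\}$. Let $y$ be a shortest element that is not tame. By Lemma 1.2.3, $y$ is irreducible and $y_I\in W_c$.

We have $y=y_Iz$, where $z$ is a prefix of $s_r\cdots s_1\alpha\beta s_1\cdots s_r$. Since $y$ is complex and not right reducible, $z=s_r\cdots s_1\alpha\beta$. By symmetry $y$ has the prefix $\alpha\beta s_1\cdots s_r$, and this forces $y_I=\alpha\beta s_1\cdots s_{r-1}$. Thus $y=\alpha\beta\tau_1\alpha\beta$, where $\tau_i=s_r\cdots s_i\cdots s_r$.

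Put $E=C'_\alpha C'_\beta$, and use the same letter for its image in $TL$. Then $ET_{\tau_1}E\in C'_y+\sum_{z<y}\mathcal A^-C'_z$. Since $Et_{s_1}E=-u^2\delta E$, we obtain
$$Et_{\tau_1}E=-u^2\delta E\,t_{s_r\cdots s_2}t_{s_2\cdots s_r}=-u^2\delta E\Bigl(1+\xi\sum_{i\ge2}t_{\tau_i}\Bigr).$$
This is an $\mathcal A^-$-combination of elements $d_z$ with $z<y$. So $y$ is tame, a contradiction. ∎

The next result extends Green's argument for star reducible groups [8, §6], [7, §3]. In that case its hypothesis is vacuous.

**Proposition 1.2.5.** *Suppose that, whenever $x\in W_c$ is irreducible and is not a product of commuting generators, every $y$ with $R(y)\supseteq R(x)$ is tame. Then $X$ has the projection property.*

*Proof.* Let $\mathcal M$ be the $\mathcal A^-$-span of the $d_x$ with $x\in W_c$. Let $Y$ consist of all elements $x$, $sx$, $xs$ with $x\in W_c$ and $s\in S$. We show by induction on $n=\ell(y)$ that $t_y\in\mathcal M$ for $y\in Y$, and that $t_y\in d_y+u\mathcal M$ for $y\in W_c$. The second assertion gives $\mathcal M=\mathcal L$ and $d_y=c_y$.

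If $x\in W_c$ and $\ell(x)\le n-2$, then by induction $d_x$ is an $\mathcal A^-$-combination of elements $t_{x'}$ with $x'\in W_c$ and $x'\le x$. It follows that
$$b_sd_x\in v\mathcal M\quad\text{for all }s\in S.\tag{1}$$

Suppose first that $y=ss'y'$ is reduced, with $s,s'$ adjacent and $y',s'y'\in Y$. Then
$$t_y=b_s(b_{s'}t_{y'})-u\,b_st_{y'}-u\,t_{s'y'}.\tag{2}$$
Here $b_{s'}t_{y'}$ lies in $\mathcal M\cap b_{s'}TL$, which $b_s$ maps into $\mathcal M$ by Lemma 1.2.2. With (1), this gives $t_y\in\mathcal M$. If also $s'y'\in W_c$, then reducing (2) modulo $u\mathcal M$ gives
$$t_y\equiv b_sd_{s'y'}-\varepsilon d_{y'}=d_y.\tag{3}$$

In general we may assume by symmetry that $y=x$ or $y=sx\notin W_c$, where $x\in W_c$. The preceding argument or its mirror image applies if $x$ is right reducible, or if $y=x$ is left reducible.

Now let $y=sx$, where $x$ has a prefix $s's''$ with $s',s''$ adjacent. The argument still applies if $s$ is adjacent to $s'$, or if $s$ commutes with both $s'$ and $s''$. Otherwise $s$ commutes with $s'$ and is adjacent to $s''$. In (F), this $s''$ is then the first letter of $x_2$, so $s'y=s(s'x)$ is complex. Lemma 1.2.2(ii) gives $d_{s'y}=0$, and (3) gives $t_{s'y}\in u\mathcal M$. By (1), $t_y=t_{s'}t_{s'y}\in\mathcal M$.

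Finally suppose $x$ is irreducible. Put $K=R(x)$ and write $y=y'w_K$. Then $T_{y'}C'_{w_K}-C'_y$ is a $u\mathcal A^-$-combination of elements $C'_z$ with $z<y$ and $R(z)\supseteq K$. If $x$ is a product of commuting generators, then $y=x$ and there are no such $z$. Otherwise $y$ and all such $z$ are tame. In both cases $d_y\in\mathcal M$ and $t_{y'}d_{w_K}\in d_y+u\mathcal M$. On the other hand, $t_{y'}d_{w_K}-t_y$ is a $u\mathcal A^-$-combination of the $t_z$ for shorter $z\in Y$. This completes the induction. ∎

## 2. Types $\widetilde B$ and $\widetilde D$

In this section $X$ consists of a path $s_1,\dots,s_r$ with $r\ge1$, two *left leaves* $\alpha,\beta$ joined to $s_1$, and one or two *right leaves*:

- in type $\widetilde B_{r+2}$, one leaf $\gamma$, joined to $s_r$ by a bond labelled 4;
- in type $\widetilde D_{r+3}$, two leaves $\gamma,\eta$, joined to $s_r$ by simple bonds.

Let $A$ be the set of leaves, let $E=C'_\alpha C'_\beta$, and let $W''$ be generated by $s_2,\dots,s_r$ and the right leaves. Every proper parabolic subgroup satisfies the hypothesis of Lemma 1.2.4.

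### 2.1 Reduced expressions

The fully commutative elements of these groups are classified in [2], and the irreducible ones in [1]. We prove directly the few facts that we need.

Fix a reduced expression for $x\in W_c$. A *left turn* is an occurrence of $s_1$ that is followed by both $\alpha$ and $\beta$ before any further $s_1$. In type $\widetilde D$, a *right turn* is defined symmetrically. In type $\widetilde B$, it is an occurrence of $s_r$ that begins an $s_r$-gap whose only neighbour of $s_r$ is $\gamma$.

If $i<r$, an $s_i$-gap with no left neighbour of $s_i$ contains two occurrences of $s_{i+1}$, and so contains an $s_{i+1}$-gap with no left neighbour. Iterating gives the following.

**(G)** An $s_i$-gap with no left neighbour of $s_i$, taken together with its initial $s_i$, contains a right turn. The same holds with left and right interchanged.

Put $P=s_1\cdots s_r$, and let $\kappa$ be the product of the right leaves. Appending one letter at a time and inspecting the new gap gives the following.

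**(Z)** If $x\in W_c$ has the prefix $\alpha\beta P\gamma$, then $x$ is a prefix of the zigzag $\alpha\beta\,P\,\kappa\,P^{-1}\alpha\beta\,P\,\kappa\cdots$. The generators $s$ with $x<xs\in W_c$ are those that continue the zigzag, and no two of them are adjacent.

**Lemma 2.1.1.** *Suppose $x\in W_c$ has a turn.*

(i) *If the first turn is a left (right) turn, then no left (right) leaf precedes it.*

(ii) *If $x$ is not left reducible, then it has the prefix $\alpha\beta P\gamma s_r$ in type $\widetilde B$, and one of the prefixes $\alpha\beta P\gamma\eta$, $\gamma\eta P^{-1}\alpha\beta$ in type $\widetilde D$.*

*Proof.* Suppose the first turn is a right turn. No right leaf lies between it and the previous $s_r$ (or the start of the expression), since that would create a factor $\gamma s_r\gamma$ or $\eta s_r\eta$ in type $\widetilde D$, or $\gamma s_r\gamma s_r$ in type $\widetilde B$. By (G), there is therefore no previous $s_r$. This gives (i).

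By (G) again, the turn is preceded by at most one $s_{r-1}$, which is preceded by at most one $s_{r-2}$, and so on. Hence the first $\gamma$ and the letters below it form a prefix $e\,s_i\cdots s_r\gamma$, where $e\le\alpha\beta$ and $e=1$ unless $i=1$. This prefix is left reducible unless it equals $\alpha\beta P\gamma$.

The argument for a left turn is the same. In type $\widetilde B$ it always produces a left reducible prefix, because there is only one right leaf. ∎

**Lemma 2.1.2.**

(i) *Let $x\in W_c$ satisfy $\alpha,\beta\in L(x)\cap R(x)$ and $s_1\le x$. Then $s_r\le x$ and $\gamma\notin L(x)$.*

(ii) *Let $y$ be complex and not left reducible, and suppose $y_I\in W_c$ for every $I\ne S$. Then $A\subseteq L(y)$.*

*Proof.* In (i), $\alpha$ occurs at least twice, so $s_1$ does too. The first $s_1$-gap contains neither $\alpha$ nor $\beta$, so $x$ has a turn by (G). By Lemma 2.1.1(i) the first turn is a right turn, and it precedes every $\gamma$.

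For (ii), let $p=p'w_{ss'}$ be a shortest complex prefix of $y$. It involves every generator. Both $p's$ and $p's'$ lie in $W_c$, and each letter of $p'$ lies below a letter of $w_{ss'}$.

Suppose $s$ or $s'$ occurs in $p'$, the last such occurrence being $s$, say. The last $s$-gap of $p's$ contains no $s'$, so $s$ is not a leaf. Either (G) applies to this gap, or $s'$ is a leaf and the gap contains the other leaf at the same end. Thus $p's$ or $p's'$ has a turn. By Lemma 2.1.1(ii), $p'$ has the prefix $\alpha\beta P\gamma$, up to a symmetry of $X$. This contradicts (Z).

So neither $s$ nor $s'$ occurs in $p'$, and $p'$ has no turn by Lemma 2.1.1(ii). Work outwards from the edge $\{s,s'\}$. Each other generator occurs only before its neighbour on the path towards this edge, and hence, by (G), occurs only once. It follows that every leaf lies in $L(p)$. ∎

### 2.2 Type $\widetilde B$

Put $n=r+2$. Let $\mathcal H^e=\mathcal H\rtimes\langle\pi\rangle$, where $\pi$ interchanges $\alpha$ and $\beta$. This is the extended affine Hecke algebra attached to $G=Sp_{2n}(\mathbb C)$. For real $v>1$, a module is *tempered* if all eigenvalues of the Bernstein elements $\Theta_\lambda$, with $\lambda$ dominant, have modulus at most 1.

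We use [13, Theorem 8.2] and [15, Theorems 4.2 and 4.8] in the following form; see also [3, §2]. Here $\mathbf a$ is Lusztig's function, $\mathcal B_e$ is the Springer fibre of a unipotent element $e\in G$, and $\varphi_e:SL_2\to G$ is an associated homomorphism.

**Theorem 2.2.1** (Kazhdan–Lusztig, Lusztig). *For real $v>1$, each simple tempered $\mathcal H^e$-module is the specialization of a standard module $K(\zeta,e,\psi)$. Here $\zeta$ is a compact element centralizing $\varphi_e$, and $\psi$ is an irreducible representation of the component group of the centralizer of $(\zeta,e)$. The central character is $\zeta\varphi_e(\operatorname{diag}(v,v^{-1}))$.*

*For generic $v$, this standard module is the pullback of a simple module of the asymptotic algebra, attached to a two-sided cell of $\mathbf a$-value $\dim\mathcal B_e$. In particular, the trace of any $C'_yC'_z$ on it has degree at most $2\dim\mathcal B_e$.*

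**Proposition 2.2.2.** *In type $\widetilde B_n$ with $n\ge3$, every element is tame.*

*Proof.* Let $y$ be a shortest element that is not tame. Lemmas 1.2.3 and 2.1.2(ii) give $A\subseteq L(y)\cap R(y)$. By Lemmas 1.2.2(iii) and 2.1.2(i),
$$d_y=\theta(Eh),\qquad h=\sum_x n_xC'_x,$$
where $x$ runs over the fully commutative elements of $W''$ with $\gamma\in L(x)$. The group $W''$ has type $B_{n-2}$. Let $N>0$ be the largest degree of an $n_x$. Choose $x$ attaining it, let $\mathbf c$ be its two-sided cell in $W''$, and put $a=\mathbf a(\mathbf c)$.

*A module that detects $h$.* Consider Lusztig's homomorphism to the asymptotic algebra of $\mathbf c$ [16, Ch. 18, 20]. It kills $C'_z$ unless $\mathbf c\le_{LR}z$. The image of $C'_z$ has degree at most $a$, and its coefficient of $v^a$ is the basis element indexed by $z$ if $z\in\mathbf c$, and is zero otherwise. So the image of $h$ has degree exactly $N+a$. The asymptotic algebra is semisimple with a positive anti-involution. Hence some simple module $\sigma$ attached to $\mathbf c$ satisfies
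$$\deg\operatorname{tr}(hh^*,\sigma)=2N+2a.\tag{4}$$
The complex elements of $W''$ are closed under $\le_{LR}$ [11, Theorem 3.1.1], so $\sigma$ factors through the Temperley–Lieb quotient. Also $\sigma(C'_\gamma)\ne0$, since $\sigma(h)\ne0$.

Label the simple modules in type $B$ by bipartitions [5, Ch. 10], so that $T_\gamma=v$ and $T_{s_i}=-u$ on $(1^k,\emptyset)$. The first component of $\sigma$ is nonempty. Its restrictions to types $B_2$ and $A_2$ do not contain the representation $T_s\mapsto v$. By the branching rule,
$$\sigma=(1^{j-1},1^{n-j-1})\quad\text{for some }2\le j\le n-1 .$$
The branching rule also shows the following. If $s$ is the end node of $B_k$ other than $\gamma$, the image of $C'_s$ on $(1^p,1^q)$ is the module $(1^{p-1},1^{q-1})$ for $B_{k-2}$. Applying this repeatedly, and adjoining $\gamma$ if $j-1>n-j-1$, we find a set $K$ of $\min(j-1,n-j)$ commuting generators with $\sigma(C'_{w_K})\neq0$. The trace of this operator has degree $|K|$, so
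$$a\ge\min(j-1,n-j).\tag{5}$$

*Lifting to $\mathcal H^e$.* Let $\rho$ be the module $(1^j,1^{n-j})$ for the parabolic subalgebra of type $B_n$ on $S\setminus\{\alpha\}$. Extend it to $\mathcal H^e$ by letting $T_\alpha$ act as $T_\beta$ and $\pi$ as the identity. Then $J$ acts as zero, and $E$ acts as $\delta^2$ times a projection onto $\sigma$. By (4),
$$\deg\operatorname{tr}(C'_yC'_{y^{-1}},\rho)=2N+2a+4.\tag{6}$$

We have $\Theta_{\epsilon_1}=\pi T_\beta T_{s_1}\cdots T_{s_r}T_\gamma T_{s_r}\cdots T_{s_1}T_\beta$. Consequently $\Theta_{\epsilon_i}$ acts on $\rho$ as the Jucys–Murphy element $L_{n+1-i}$, where $L_1=T_\gamma$. On the seminormal vector of a standard bitableau, $L_k$ acts by $v^{3-2i}$ if $k$ is in row $i$ of the first component, and by $-v^{1-2i}$ if $k$ is in row $i$ of the second.

Each eigenvalue of $\Theta_{\epsilon_1+\dots+\epsilon_k}$ is therefore $\pm v^l$, where $l$ is the sum of a final segment of $1,-1,\dots,3-2j$ and a final segment of $-1,-3,\dots,1-2(n-j)$. Since $j\ge2$, we have $l\le0$. So $\rho$ is simple and tempered for every real $v>1$.

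The same eigenvalues give the central character. In Theorem 2.2.1 we must have $\zeta^2=1$, and $e$ must have Jordan type $(2,\,2j-2,\,2n-2j)$. For Jordan type $(2k_1\ge2k_2\ge2k_3)$ one has $\dim\mathcal B_e=k_2+2k_3$. Thus
$$\dim\mathcal B_e=\min(j-1,n-j)+2 .$$
Only finitely many triples $(\zeta,e,\psi)$ are possible up to conjugacy, so one of them occurs for infinitely many $v$. Its standard module then has the same generic character as $\rho$. Theorem 2.2.1 and (5) bound the degree in (6) by $2a+4$, which contradicts $N>0$. ∎

### 2.3 Type $\widetilde D$

Write $s=s_1$ and $g=s_2\cdots s_r\,\gamma\eta\,s_r\cdots s_2$, so that $g=\gamma\eta$ if $r=1$. Consider the zigzag
$$w=\alpha\beta\;sgs\;\alpha\beta\;sgs\;\alpha\beta\in W_c .$$
For $h\in\mathcal H$, let $f(h)$ be the coefficient of $d_{\alpha\beta g}$ in $\theta(h)$.

The elements $\alpha,\beta,s,g$ generate a Coxeter group of type $\widetilde B_3$, in which $sg$ has order 4, and reduced products in this group are reduced in $W$. One sees this by restricting the reflection arrangement to the three-dimensional subspace $x_4=\dots=x_{r+3}=\frac12$; compare [16, Ch. 25]. Put $m_1=gsg$.

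**Lemma 2.3.1.** *If $z\not\ge m_1$, then $f(T_z)\in\mathcal A^-$.*

*Proof.* For $2\le i,j\le r+1$, say that $x\in W_c$ has *shape* $(i,j)$ if it is a reduced product $x_1w_Ax_2$ with $s_i\cdots s_r\le x_1$ and $s_r\cdots s_j\le x_2$. Put
$$y_{ij}=(s_i\cdots s_r)\,\gamma\eta\,(s_r\cdots s_1\cdots s_r)\,\gamma\eta\,(s_r\cdots s_j).$$
We claim that if $x$ has shape $(i,j)$ and $n_{x,z}\notin\mathbb Z$, then $z\ge y_{ij}$. This suffices, since $\alpha\beta g$ has shape $(2,2)$ and $y_{22}=m_1$. We use induction on $\ell(z)$.

If $z_I$ is complex for some $I\ne S$, Lemma 1.2.3(ii) gives $z'<z$ with $n_{x,z'}\notin\mathbb Z$, and the claim follows.

Suppose $z$ has a prefix $s's''$ with $s',s''$ adjacent. Then $d_z=b_{s'}d_{s'z}$. By Lemma 1.2.2 there is $x'\in W_c$ with $s''\in L(x')$ and $n_{x',s'z}\notin\mathbb Z$, such that $x=s''x'$ or $x=s'x'$.

- If $x=s''x'$, then $x'$ has shape $(i,j)$.
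- If $x=s'x'$, then $x$ has the prefix $s's''$. The initial $s'$ is not a letter of the factor $w_A$, for otherwise $s''$ would also lie above a second leaf. If it is a letter of $x_2$, it commutes with $w_A$ and so differs from $s_r$. Thus $x'$ has shape $(i,j)$, or else $s'=s_i$ and $x'$ has shape $(i+1,j)$.

In each case the inductive hypothesis for $s'z$ gives $z\ge y_{ij}$.

After excluding these cases and their mirror images, Lemma 2.1.2(ii) gives $A\subseteq L(z)\cap R(z)$. Hence $A\subseteq L(x)\cap R(x)$. Lemma 2.1.2(i), applied at the other end of $X$, shows that $s_r\not\le x$. Therefore $i=j=r+1$. Note also that $z$ involves every generator.

Suppose $s_r\cdots s_1\not\le z$. Then $r\ge2$, and in a reduced expression for $z$ no $s_r$ lies below an $s_1$. So $z=z_Iz'$, where $I=S\setminus\{s_r\}$ and $s_1\not\le z'$. Since $z'$ commutes with $\alpha$ and $\beta$, we get $\alpha,\beta\in L(z_I)\cap R(z_I)$. As $z_I\in W_c$ involves $s_1$ but not $s_r$, this contradicts Lemma 2.1.2(i).

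Thus $z\ge s_r\cdots s_1$, and by symmetry $z\ge s_1\cdots s_r$. The elements of the symmetric group $\langle s_1,\dots,s_r\rangle$ lying below $z$ have a greatest member. It lies above both of these cycles, so it interchanges $1$ and $r+1$. Hence $z\ge s_r\cdots s_1\cdots s_r$. Since $\gamma,\eta\in L(z)\cap R(z)$, we conclude that $z\ge y_{r+1,r+1}$. ∎

Let $m$ be the shortest element of a double coset of $\langle\alpha,\beta\rangle$, and let $\hat m$ be the longest. Put $\widehat T_m=\sum_z u^{\ell(\hat m)-\ell(z)}T_z$, summed over the double coset. Then
$$[m]:=ET_mE=\delta^k\,\widehat T_m,\qquad k=\bigl|\{\alpha,\beta\}\cap m\{\alpha,\beta\}m^{-1}\bigr| .$$
We need the representatives
$$m_1,\quad m_2=sm_1=m_1s,\quad m_3=g\,s\alpha\beta s\,g,\quad m_4=s\alpha\,m_1\,\alpha s,\quad m_4'=s\beta\,m_1\,\beta s,\quad m_5=sm_3s,$$
together with
$$s\alpha m_1,\quad s\beta m_1,\quad s\alpha\beta m_1,\quad s\alpha\beta s\,m_1,\quad sm_3\quad\text{and their inverses.}\tag{7}$$
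A check in the group of type $\widetilde B_3$ shows that all are shortest in their double cosets. It also gives $k=2$ for $m_3$, $k=1$ for $m_4$ and $m_4'$, and $k=0$ for the others. Note that $\hat m_5=w$. Put $y=\hat m_1$.

**Lemma 2.3.2.** *Every $z$ with $m_1\le z\le w$ lies in one of these double cosets, and $\mu(y,w)=1$.*

*Proof.* Let $\mathcal N$ be the span of the $T_z$ with $z\not\ge m_1$. It is also spanned by the corresponding $C'_z$. Let $\Pi$ be the product of the elements $C'_{s'}$ along the given expression for $w$.

A subword representing $m_1$ reducedly uses neither $\alpha$ nor $\beta$. It does not use the first or last $s$, because $s\notin L(m_1)\cup R(m_1)$. By length, it consists of both copies of $g$ and one of the two middle letters $s$. Therefore
$$\Pi\equiv E(T_s+u)\,T_gKT_g\,(T_s+u)E\pmod{\mathcal N},$$
where $K$ is the part of $C'_sEC'_s$ supported on elements involving $s$:
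$$K=T_{s\alpha\beta s}+uT_{\alpha s\alpha}+uT_{\beta s\beta}+uT_sE+uET_s+u^2\xi T_s .$$
Since $g$ commutes with $\alpha$ and $\beta$, and $m_1$ commutes with $s$, we find
$$\begin{aligned}
\Pi_0:=ET_gKT_gE&=[m_3]+(2v+2u\delta^2+u^2\xi)[m_1],\\
\Pi_1:=ET_sT_gKT_gE&=[sm_3]+(u\delta^2+u)[m_2]+(1+u^2)\bigl([s\alpha m_1]+[s\beta m_1]\bigr)+u[s\alpha\beta m_1],\\
\Pi_2:=ET_sT_gKT_gT_sE&=[m_5]+u[m_4]+u[m_4']+u(Q+Q^*)+u^2\xi^2[m_2]+u^2\xi[m_1],
\end{aligned}$$
where
$$Q=[s\alpha\beta s\,m_1]+[s\alpha m_1]+[s\beta m_1]+u^2\xi[m_2]+u^2[m_1].$$
We have $\Pi\equiv\Pi_2+u(\Pi_1+\Pi_1^*)+u^2\Pi_0$. Every $z\le w$ occurs in $\Pi$, as one sees at $v=1$. This proves the first assertion.

In this expression all coefficients of the $\widehat T_m$ lie in $\mathcal A^-$. Their constant terms are $3$ for $m_2$, $1$ for each of $m_3,m_4,m_4',m_5$, and $0$ otherwise. The coefficient of $\widehat T_{m_1}$ is $5u$ modulo $u^2\mathcal A^-$. Since $\Pi$ is bar-invariant,
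$$\Pi\equiv C'_w+3C'_{\hat m_2}+C'_{\hat m_3}+C'_{\hat m_4}+C'_{\hat m_4'}\pmod{\mathcal N}.$$
Both $\hat m_2$ and $\hat m_3$ cover $y$, so $\mu(y,\hat m_2)=\mu(y,\hat m_3)=1$.

The element $z=\hat m_4$ has length $\ell(y)+3$, has the prefix $\beta s\alpha s$, and satisfies $s\notin L(z)$. The star operation for $\{\beta,s\}$ gives $\mu(y,z)=\mu(sy,\beta z)$ [12, Theorem 4.2]. As $\alpha\in L(\beta z)\setminus L(sy)$, this vanishes unless $z=\beta\alpha sy$. But $\beta\alpha sy$ lies in the double coset of $s\alpha\beta m_1$. So $\mu(y,\hat m_4)=0$, and likewise for $m_4'$.

Comparing coefficients of $uT_y$ gives $\mu(y,w)=5-3-1=1$. ∎

**Lemma 2.3.3.** *We have $f(\widehat T_{m_1})\in-v+\mathcal A^-$. For each other listed representative $m\ne m_5$, we have $f(\widehat T_m)\in\mathcal A^-$.*

*Proof.* The relations $b_\alpha b_sb_\alpha=b_\alpha$ and $b_\beta b_sb_\beta=b_\beta$ give the following identities in $TL$, along with their mirror images:
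$$\begin{gathered}
Et_sE=-u^2\delta E,\qquad Et_{s\alpha}=Et_{s\beta}=-u^2E-uEt_s,\\
Et_{s\alpha\beta}=(u^3-u)E+u^2Et_s,\qquad Et_{s\alpha\beta s}=u^2E.
\end{gathered}\tag{8}$$
Thus $\theta(\widehat T_{m_1})=-u^2\delta Et_g^2$ and $\theta(\widehat T_{m_3})=u^2Et_g^2$.

For $h$ in the Hecke algebra of $W''$, $f(Eh)$ is the coefficient of $d_g$ in $\theta(h)$. Star operations join $g$ to $\gamma\eta$, so $\mathbf a(g)=2$. The $C'_z$ with $\mathbf a(z)\ge3$ span an ideal containing all the $C'_{w_{ss'}}$. Hence $f(Eh)$ is the coefficient of $C'_g$ in $h$. In particular, $f(EC'_zC'_{z'})$ has degree at most 2 for all $z,z'\in W''$.

Lemma 1.2.2(ii) gives $d_g=b_g$, and the monomial relations give $b_g^2=\delta^2b_g$. Since $T_g\in C'_g+u\sum_z\mathcal A^-C'_z$, it follows that $f(ET_g^2)\in v^2+v\mathcal A^-$. This settles $m_1$ and $m_3$.

The set $L(m_2)$ contains $s$ and a neighbour of $s$, so $f(EC'_{m_2}E)=0$. Write
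$$C'_{m_2}=T_{m_2}+uT_{m_1}+\sum_{z\not\ge m_1}p_{z,m_2}T_z,$$
where each $z$ lies in $\langle s,W''\rangle$. If $z$ involves $s$, then $ET_zE=\widehat T_z$. If $z\in W''$, then $ET_zE=\delta^2ET_z$ and $p_{z,m_2}=u\,p_{sz,m_2}\in u^2\mathcal A^-$. By Lemma 2.3.1, $f([m_2])+uf([m_1])\in\mathcal A^-$. So $f([m_2])\in\mathcal A^-$.

Finally let $m$ be $m_4$, $m_4'$ or one of the elements (7). Then (8) expresses $\theta([m])$ as a $u\mathcal A^-$-combination of $\theta([m_1])$ and $\theta([m_2])$. For $m=sm_3$ this uses $t_{s\alpha\beta s}E=u^2E$. For $m_4$ and $m_4'$ it also uses $T_sT_{m_1}T_s=\xi T_{m_2}+T_{m_1}$. ∎

**Proposition 2.3.4.** *The projection property fails in type $\widetilde D_n$ for every $n\ge4$.*

*Proof.* Since $\alpha,\beta\in L(w)\cap R(w)$, we have $C'_w=\sum_m p_{\hat m,w}\widehat T_m$. Apply $f$. By the three preceding lemmas, only $m_5$ and $m_1$ contribute modulo $u\mathcal A^-$, and
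$$0=f(C'_w)\equiv f(\widehat T_{m_5})-\mu(y,w)=f(\widehat T_{m_5})-1 .$$
The double coset of $w$ is contained in $W_c$, so $\theta(\widehat T_{m_5})\in c_w+u\mathcal L$. If the projection property held, we would have $c_w=d_w$, and $\mathcal L$ would be the $\mathcal A^-$-span of the $d_x$ with $x\in W_c$. Then $f(\widehat T_{m_5})\in u\mathcal A^-$, a contradiction. ∎

**Proposition 2.3.5.** *In type $\widetilde D_4$, let $x=\alpha\beta\,s\,\gamma\eta\,s\,\alpha\beta$. Then $c_\gamma c_x=-c_{\alpha\beta\gamma}$. In particular, Conjecture 1.2.4 of [10] is false.*

*Proof.* Expanding in monomials gives
$$Et_{s\gamma\eta s}E=b_x-(1-u^4)E(1+t_{\gamma\eta}).$$
The left side lies in $t_x+u\mathcal L$. So $c_x=b_x-b_{\alpha\beta}-b_{\alpha\beta\gamma\eta}$. Since $b_\gamma b_x=\delta b_{\alpha\beta\gamma\eta}=b_\gamma b_{\alpha\beta\gamma\eta}$, we obtain $b_\gamma c_x=-b_{\alpha\beta\gamma}$. ∎

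## 3. Type $\widetilde E_7$ and the classification

### 3.1 Reduced expressions

Denote the generators in type $\widetilde E_7$ by digits, with $1,\dots,7$ forming a path and $8$ joined to $4$. Put $B=\{1,3,8\}$ and $B'=\{5,7,8\}$. These sets are interchanged by the symmetry of the graph.

**Lemma 3.1.1.** *Let $x\in W_c$ be irreducible and not a product of commuting generators. Then each of $L(x)$ and $R(x)$ contains $B$ or $B'$.*

*Proof.* It suffices to treat $L(x)$. Graphs of finite type are star reducible [7, Theorem 6.3], so every generator occurs in $x$.

Suppose $4$ occurs $k$ times, cutting a reduced expression into $k+1$ segments. Let $N_0,\dots,N_k\subseteq\{3,5,8\}$ be the sets of neighbours of $4$ in these segments. Every $1$-gap contains a $2$, so every $2$-gap contains a $3$, and every $3$-gap contains a $4$. Thus no neighbour of $4$ occurs twice in one segment. Moreover:

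- $|N_i|\ge2$ for $0<i<k$, and $8\notin N_i\cap N_{i+1}$ for every $i$;
- if $3\in N_i\cap N_{i+1}$, then exactly one $2$ lies between these two occurrences of $3$.

Since $x$ is not left reducible, $N_0\subseteq L(x)$ and $|N_0|\ne1$. Also $8\notin N_1$ if $N_0=\emptyset$. The mirror statements hold for $N_k$.

Suppose $8\in N_0$. By symmetry we may assume $3\in N_0$. If $1\notin L(x)$, then the first $2$ lies above two occurrences of $3$, as otherwise $32$ is a prefix. The first $3$-gap then contains two occurrences of $4$. So $k\ge2$ and $3,8\notin N_1$, which is impossible. Hence $B\subseteq L(x)$.

Now suppose $8\notin N_0$, so that $N_0$ is empty or equals $\{3,5\}$. We claim that $N_1\cap N_2=\emptyset$ if $k\ge2$. Otherwise we may assume $3\in N_1\cap N_2$. Exactly one $2$ precedes the $3$ in $N_1$; when $N_0=\emptyset$, this is because $43$ is not a prefix. The first $2$-gap therefore contains only one $3$, and so contains a $1$. If a $1$ precedes the first $2$, then $121$ is a factor. If not, then $21$ or $32$ is a prefix. This proves the claim.

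Consequently $k\le2$. If $k=2$, then $|N_2|\le1$, so $N_2=\emptyset$ and $8\notin N_1$. Then $8$ does not occur, a contradiction. If $k=1$, then $8\in N_1$ and $N_0=\{3,5\}$, and we may assume $3\in N_1$. Then $2$ occurs exactly once. Irreducibility forces a $1$ on each side of it, giving the factor $121$. ∎

**Lemma 3.1.2.** *Let $y$ be complex and not left reducible, with $B\subseteq L(y)$. Then $y_I$ is complex for $I=S\setminus\{2\}$ or for $I=S\setminus\{4\}$.*

*Proof.* The set $K=L(y)$ is the first block of one of the following words:
$$\begin{aligned}
&138\cdot(24\cdot35\cdot46\cdot578\cdot46\cdot35\cdot24\cdot138)^\infty,\\
&1358\cdot24\cdot3,\\
&1368\cdot24\cdot35\cdot4\cdot8,\\
&1378\cdot24\cdot35\cdot46\cdot58\cdot4\cdot3\cdot2\cdot1,\\
&13578\cdot246\cdot35\cdot4\cdot8 .
\end{aligned}$$
By inspection, each word has these properties.

(a) Every $s$-gap contains exactly two neighbours of $s$, and a last occurrence of $s$ is followed by at most one.

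(b) If $s\notin K$ occurs, then the neighbours preceding its first occurrence either all lie in the first block, or consist of one outside that block and at most one inside it.

(c) If $s$ does not occur, then the word contains at most one neighbour of $s$, and that lies in the first block.

We claim that each fully commutative prefix $x$ of $y$ beginning with $w_K$ is a prefix of the corresponding word. Append letters to $w_K$ one at a time. A repeated letter must close a gap containing two neighbours, so (a) applies. A new letter must lie above at least two letters, since $L(y)=K$ and $y$ is not left reducible; so (b) and (c) apply. This proves the claim.

Let $xs$ be a shortest complex prefix of $y$ beginning with $w_K$, with $x$ as above. The last $s$ in $x$ is followed by exactly one neighbour $s'$. Let $x'$ be obtained from $x$ by deleting that $s$ and all letters above it. Then $x'ss's=x's'ss'$ is a prefix of $y$.

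Suppose $s'$ occurs in $x'$. By (a), the last $s'$-gap of $x's'$ contains only one neighbour of $s'$. So $x's'$ is a shorter complex prefix of $y$ beginning with $w_K$, a contradiction.

Thus the given $s'$ is a first occurrence. This letter and those below it, followed by $s$, form a complex prefix of $y$. By the list, this prefix involves only $1,2,3$ or only $3,\dots,8$. ∎

### 3.2 Canonical basis in finite and affine types

**Proposition 3.2.1.** *The projection property holds in type $\widetilde E_7$.*

*Proof.* By Proposition 1.2.5, Lemma 3.1.1 and symmetry, it suffices to show that every $y$ with $B\subseteq L(y)$ is tame. We use induction on $\ell(y)$. We may assume that $y$ is complex and $d_y\ne0$, so the elements of $L(y)$ commute.

Suppose $y$ has a prefix $ss'$ with $s,s'$ adjacent. Then $d_y=b_sd_{sy}$. If $s\in B$, then $s'\in\{2,4\}$ is adjacent to a second element of $B$. Both lie in $L(sy)$, so $d_{sy}=0$, a contradiction. Hence $s\notin B$ and $B\subseteq L(sy)$. By induction and Lemma 1.2.3(i), $y$ is tame.

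Otherwise Lemma 3.1.2 applies. The two sets $I$ there contain $B$, and have types $A_1\times D_6$ and $A_3\times A_3\times A_1$. Lemmas 1.2.4 and 1.2.3(ii) complete the induction. ∎

We can now prove the main result, which contains [10, Theorem 2.2.1].

**Theorem 3.2.2.** *Let $X$ be a connected Coxeter graph of finite or affine type. Then $\theta(C'_x)=c_x$ for all $x\in W_c$ if and only if $X$ is not of type $\widetilde D_n$ $(n\ge4)$. Moreover, the projection property fails for every Coxeter graph that has a full subgraph of type $\widetilde D_n$.*

*Proof.* The finite types and the types $\widetilde A_1,\widetilde E_6,\widetilde E_8,\widetilde F_4$ are star reducible [7, Theorem 6.3], so Proposition 1.2.5 applies.

In types $\widetilde A_n,\widetilde C_n,\widetilde G_2$, every complex element is left or right reducible, by [17, Lemma 2.2] (see [8, Remark 3.6]). So every element is tame, by Lemma 1.2.3(i) and induction. Every element is also tame in type $\widetilde B_n$, by Proposition 2.2.2. Proposition 1.2.5 therefore applies to these types too.

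Types $\widetilde E_7$ and $\widetilde D_n$ are Propositions 3.2.1 and 2.3.4. For the last assertion, note that if $x\in W_I$, then $d_x$ and $c_x$ can both be computed in the algebra of the subgraph $I$. ∎

**Remark 3.2.3.** The sufficient condition of [10, Proposition 1.2.2], that $t_y\in\mathcal L$ for all $y\in W$, is strictly stronger than the projection property. In type $\widetilde E_6$, let $s$ be the branch node, let $K$ be its set of neighbours, and let $x$ be the product of the four generators outside $K$. Put $m=w_Ksw_K$. Then $b_xt_mb_x$ is an $\mathcal A^-$-combination of elements $t_y$. Expanding in monomials gives
$$b_xt_mb_x=\bigl(-u^2(v+u^3)^3+(\delta^2-1)(u^3-u)^3\bigr)\,b_x ,$$
which has degree 1 and so is not in $\mathcal L$. Thus the stronger condition, asserted for all star reducible groups in [7, Theorem 4.3], fails here. We have not used that theorem; its conclusion about the projection property follows from Proposition 1.2.5.
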